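\documentclass[a4paper, 12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsfonts, amsthm, amsmath}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\ue}{\underline{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Littlewood--Offord problem for products in random order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $n$ elements of an arbitrary group, multiplied in a uniformly random order, a bound of the optimal order is proven for the probability that the product takes any one value. The exponent is half the growth degree, less half the first Betti number, of the subgroup generated by a few of the elements. The corresponding inverse theorem is also proven: if some value has probability at least $n^{-A}$, then all but $n^\epsilon$ of the elements have only polynomially many products, and generate a virtually nilpotent group. Earlier non-abelian Littlewood--Offord theorems treated independent factors, while earlier theorems for random permutations treated sums of numbers.
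\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $g_1, \dots, g_n \in G$, not necessarily distinct. Define
\begin{equation}
 \rho = \max_{x \in G} \Prob\left(g_{\sigma(1)} g_{\sigma(2)} \cdots g_{\sigma(n)} = x\right),
\end{equation}
where $\sigma$ is a uniform random permutation. The Littlewood--Offord problem asks for a bound on such a concentration probability, and the inverse problem asks for the structure which makes it large. Tiep and Vu \cite{TV16} began the study of these problems in non-abelian groups, for independent factors, and inverse theorems in that setting were proven by Tao \cite{T17} and Nguyen \cite{N15}. Recently Berger, Berkowitz, Devlin and Vu \cite{BBDV26} and Do, Nguyen, Phan, Tran and Vu \cite{DNPTV25} have developed a theory in which the randomness is a permutation, for weighted sums of numbers. The case of a non-abelian group and a random permutation appears to have remained open. This article settles both the direct and the inverse problem for $\rho$, with constants which do not depend on the group.

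Given a finitely generated virtually nilpotent group $\Gamma$, let $D(\Gamma)$ be its degree of polynomial growth, let $b(\Gamma)$ be the rank of its abelianization, and set
\begin{equation}
 \kappa(\Gamma) = D(\Gamma) - b(\Gamma).
\end{equation}
Set $\kappa(\Gamma) = \infty$ if $\Gamma$ is not virtually nilpotent. One has $\kappa(\Gamma) \geq 1$ if the commutator subgroup is infinite, and $\kappa(\Gamma) \geq 2$ if $\Gamma$ is not virtually abelian, see (\ref{kappa_formula}).

\begin{theorem}\label{main_theorem}
 Let $k, d \geq 1$ be integers and let $\delta > 0$. Let $G$ be any group and suppose that $g_1, \dots, g_n \in G$ satisfy
 \begin{equation}\label{hypothesis}
  \kappa\left(\langle g_{i_1}, \dots, g_{i_k}\rangle\right) \geq d
 \end{equation}
 for at least $\delta n^k$ tuples $(i_1, \dots, i_k)$. Then
 $
  \rho = O_{k,d,\delta}\left(n^{-\frac{d}{2}}\right).
 $
\end{theorem}

The bound is optimal for every $d$, and is attained in every group with $\kappa = d$, see Section \ref{optimal_section}. As a special case, suppose that $\delta n^2$ of the pairs $g_i, g_j$ fail to commute. If $G$ is torsion-free then $\rho \ll_\delta n^{-1/2}$, which is sharp in the Klein bottle group. If $G$ has unique roots then $\rho \ll_\delta n^{-1}$, which is sharp in the Heisenberg group. Applying this in a central extension of $\bZ^n$ by $\bR$, if a real matrix has $a_{ij} \neq a_{ji}$ for $\delta n^2$ pairs, then $\sum_{i<j} a_{\sigma(i)\sigma(j)}$ takes each value with probability $O_\delta(1/n)$. In particular, this holds for the number of backward arcs in a random ordering of any tournament.

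The inverse theorem is as follows.

\begin{theorem}\label{inverse_theorem}
 For all $A, \epsilon > 0$ there is $C$ such that the following holds for $n \geq C$. Let $G$ be any group and suppose that $g_1, \dots, g_n \in G$ satisfy $\rho \geq n^{-A}$. Then there is a set $I$ of at least $n - n^\epsilon$ indices such that
 \begin{enumerate}
  \item[i.] (Few products) The products of $(g_i)_{i \in I}$, in all orders, take at most $n^C$ values.
  \item[ii.] (Nilpotence) The group $\langle g_i : i \in I \rangle$ is virtually nilpotent, and its commutator subgroup has Hirsch length at most $C$.
 \end{enumerate}
\end{theorem}

Conversely, a sequence with at most $n^C$ products has $\rho \geq n^{-C}$. The number of exceptions in ii.\ cannot be reduced to $O(\log n)$. Indeed, Grigorchuk's group \cite{G84} has growth at most $\exp(r^\alpha)$ for some $\alpha < 1$, so one may repeat each of its generators about $(\log n)^{1/\alpha}$ times and fill out the sequence with the identity.

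In the presence of free subgroups the decay is exponential.

\begin{theorem}\label{free_theorem}
 Suppose that for at least $\delta n^k$ tuples $(i_1, \dots, i_k)$, some two words of length at most $L$ in $g_{i_1}^{\pm 1}, \dots, g_{i_k}^{\pm 1}$ generate a free group of rank two. Then $\rho \leq e^{-cn}$ for some $c = c(k, L, \delta) > 0$.
\end{theorem}

By Breuillard's uniform Tits alternative \cite{B08}, for matrices of bounded size over any field such words exist whenever the tuple generates a group which is not virtually solvable.

\subsection{Discussion of method, and further questions}
If the $g_i$ take boundedly many values, $\rho$ may be estimated by conditioning a random walk on the number of steps of each kind. For distinct elements this conditioning costs a factor exponential in $n$, so the argument works with the permutation directly.

Let $\mu_S$ be the law of the product, in random order, of the terms with indices in $S$. Conditioning on either the first or the last factor expresses $\mu_S$ as an average of translates. Hence, at a density at which the $\ell^2$ norm of $\mu_S$ decreases slowly, inserting a term has nearly the same effect as multiplying by it on either side. Although the $g_i$ may move $\mu_S$ far, they then nearly commute with it, and their commutators nearly fix it. Few elements can nearly fix a measure of large $\ell^2$ norm, and Theorem \ref{inverse_theorem} follows from finitary forms of Gromov's theorem. The selection of a scale at which the $\ell^2$ norm stabilizes is used for independent factors in \cite{T17} and \cite{N15}.

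For the optimal exponent, the elements which nearly fix $\mu_S$ are counted in each layer of the lower central series. Diaconis and Hough \cite{DH21} and Hough \cite{H19} use the exchangeability of the steps of a random walk to reach these layers through iterated commutators, in estimating the characteristic function. Here, commutators in a fixed set of generators are only shown to give too few elements, by a factor $\sqrt{n}$ in each direction. The missing factor is recovered by placing in the first slot a long random word, obtained by resampling $S$. This word is controlled by the spectral argument behind Ball's Markov type inequality \cite{B92}, and is spread out by an inequality of Hal\'asz \cite{H77}.

It would be of interest to bound small ball probabilities in a Lie group in the same generality, and to determine the dependence on $\delta$ in Theorem \ref{main_theorem}.

\subsection{Historical review}
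Littlewood and Offord \cite{LO43} and Erd\H{o}s \cite{E45} bounded the concentration of a random signed sum of non-zero numbers. Hal\'asz \cite{H77} obtained the bound $n^{-d/2}$ for vectors which robustly span $\bR^d$, and Theorem \ref{main_theorem} is of this type. The inverse theory is due to Tao and Vu \cite{TV09}, with an optimal form by Nguyen and Vu \cite{NV11}.

For independent factors in a group, see also Ju\v{s}kevi\v{c}ius and \v{S}emetulskis \cite{JS19}, who give an optimal analogue of the theorem of Erd\H{o}s, and Becker and Breuillard \cite{BB25}, who give stronger bounds in linear groups. Tao \cite{T17} relates the exponent of concentration of a symmetric random walk to the growth degree of a subgroup carrying most of its steps.

\section*{Notation and conventions}
Write $[n] = \{1, \dots, n\}$, and write $S + i$ and $S - i$ for $S \cup \{i\}$ and $S \setminus \{i\}$. The indicator of $i \in S$ is $\varepsilon_i(S)$. The norm $\|\cdot\|$ is that of real $\ell^2(G)$, on which $G$ acts isometrically by left and right translation, written $x\mu$ and $\mu x$.

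Conjugates and commutators are $x^y = y^{-1}xy$ and $[x,y] = x^{-1}x^y$, so that
\begin{equation}\label{identities}
 [xy,z] = [x,z]^y[y,z], \qquad [x,yz] = [x,z][x,y]^z.
\end{equation}
Iterated commutators and Lie brackets are left-normed. The commutator subgroup of $\Gamma$ is $\Gamma'$, and $h(\Gamma)$ is the Hirsch length.

A word in a finite family of letters and their inverses is \emph{balanced} if each letter has exponent sum zero. When the letters stand for elements of a group, $K_r$ denotes the set of values of the balanced words of length at most $r$. Sorting a word by adjacent transpositions shows that
\begin{equation}\label{sorting}
 \parbox{0.85\textwidth}{each element of $K_r$ is a product of at most $r^2$ conjugates of commutators of two letters, by words of length at most $r+2$.}
\end{equation}

Both $X \ll Y$ and $X = O(Y)$ mean that $|X| \leq CY$. The parameters on which $C$ depends are shown as subscripts or stated at the start of the argument. It never depends on $G$ or on the $g_i$.

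\section{Virtually nilpotent groups}
General references are \cite{R96} and \cite{S83}. Three results on growth are used. In them, $\Sigma$ is a finite symmetric subset of a group, containing the identity.
\begin{enumerate}
 \item[(G1)] (Lyons, Mann, Tessera and Tointon \cite{LMTT23}, building on Shalom and Tao \cite{ST10}) For each integer $D \geq 1$ there is $c_D > 0$ such that, if $|\Sigma^t| < c_D t^D$ for some $t \geq 1$, then $\langle \Sigma \rangle$ is virtually nilpotent of growth degree less than $D$.
 \item[(G2)] (Breuillard, Green and Tao \cite{BGT12}, Theorem 2.10) If $P$ is a finite $K$-approximate group, there are a finite subgroup $H \subset P^4$ and $O_K(1)$ elements $u_i \in P^4$ normalizing $H$, such that $P$ is covered by $O_K(1)$ left cosets of the group generated by $H$ and the $u_i$.
 \item[(G3)] (Breuillard and Tointon \cite{BT16}, Theorem 1.1) If $|\Sigma^{2t+1}| \leq K|\Sigma^t|$ for some $t$ which is sufficiently large in terms of $K$, then $|\Sigma^{2t'}| \ll_K |\Sigma^{t'}|$ for all $t' \geq t$.
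\end{enumerate}

\subsection{Balanced words}
The following lemma is uniform in the number of generators. Its first step adapts an argument of Milnor \cite{M68}.

\begin{lemma}\label{balanced_lemma}
 Let $a \geq 1$ and let $R$ be sufficiently large in terms of $a$. Let $\Gamma$ be generated by a finite family for which $|K_R| \leq R^a$. Then $\Gamma$ is virtually nilpotent, $h(\Gamma') = O_a(1)$, and $|K_r| \leq r^{O_a(1)}$ for all $r \geq R$.
\end{lemma}

\begin{proof}
 Constants depend on $a$. Let $s = \lfloor a \log_2 R \rfloor + 1$. If $H_0 < H_1 < \cdots < H_s$ are subgroups and $x_j \in H_j \setminus H_{j-1}$, the $2^s$ subproducts of $x_1 \cdots x_s$ are distinct. Hence
 \begin{equation}\label{chain}
  \text{no such chain has all of the $x_j$ in $K_{R/s}$.}
 \end{equation}
 It follows that $\langle K_{r_0} \rangle = \langle K_{r_0+2}\rangle$ for some $4 \leq r_0 \leq 2s+2$. This subgroup is normal in $\Gamma$ and contains the commutators of the generators, so $\Sigma = K_{r_0}$ generates $\Gamma'$.

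 For a generator $x$, the set $(\Sigma \cup \{x, x^{-1}\})^t$ is covered by the translates $x^b K_{(r_0+1)t}$, $|b| \leq t$. Apply (G1) with $t = \lfloor R/(r_0+1) \rfloor$ to find that $\langle \Gamma', x \rangle$ is virtually nilpotent of growth degree $O(1)$. In particular $h(\Gamma') = O(1)$. The subgroups $\langle \Gamma', x\rangle$ are normal in $\Gamma$, and so are their Fitting subgroups, whose product is nilpotent by Fitting's theorem. The quotient of $\Gamma$ by this product is generated by finitely many finite normal subgroups, hence is finite. Thus $\Gamma$ is virtually nilpotent.

 The bound on $|K_r|$ is first reduced to the case that $\Gamma'$ has $O(1)$ short generators. By pigeonholing there is $R^{1/4} \leq t \leq R^{1/3}$ with $|\Sigma^{5t}| \ll |\Sigma^t|$, so that $\Sigma^{2t}$ is an $O(1)$-approximate group by Ruzsa's covering lemma. Let $H$ and the $u_i$ be given by (G2), and let $\Gamma_1$ be the group which they generate. The number of cosets of $\Gamma_1$ met by $\Sigma^j$ increases strictly until all are met, so $\Gamma_1$ has index $O(1)$ in $\Gamma'$, with a transversal in $\Sigma^{O(1)}$. Let $\Gamma_2$ be its normal core in $\Gamma'$. The group $H \cap \Gamma_2$ is normal in $\Gamma_1$, so it has $O(1)$ conjugates in $\Gamma'$, each normal in $\Gamma_2$. Their product $H_0$ is normal in $\Gamma'$ and lies in $K_{r_1}$, $r_1 = R^{1/2}$. Also, $\Gamma'$ is generated by $H_0$ and $O(1)$ elements of $K_{r_1}$, namely the $u_i$ and transversals for $\Gamma_1$ in $\Gamma'$ and for $H \cap \Gamma_2$ in $H$.

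 Let $H_j$ be generated by the conjugates of $H_0$ by words of length at most $j$. Each such conjugate is normal in $\Gamma'$ and lies in $K_{r_1+2j}$. By (\ref{chain}), $H_j = H_{j+1}$ for some $j < s$, and this $H_j$ is a product of at most $s$ of the conjugates. Thus $H_j$ is normal in $\Gamma$ and is contained in $K_R$. At the cost of a factor $R^a$, replace $\Gamma$ with $\Gamma/H_j$, so that $\Gamma'$ is now generated by $O(1)$ elements of $K_{r_1}$.

 Conjugation by a word of length at most $R/5$ maps these elements into $K_R$, so such words induce only $R^{O(1)}$ automorphisms of $\Gamma'$. In $\Gamma' \rtimes \operatorname{Aut}(\Gamma')$, let $\Theta$ consist of $K_4$ and the automorphisms induced by the generators and their inverses. An element of $\Theta^t$ has its first coordinate in $K_{5t}$ and its second induced by a word of length at most $t$. Hence $|\Theta^t| \leq R^{O(1)}$ for $t \leq R/5$. By pigeonholing and (G3), $|\Theta^t| \leq t^{O(1)}$ for all $t \geq R$. Since $K_r \subset \Theta^{O(r^3)}$ by (\ref{sorting}), the lemma follows.
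\end{proof}

\subsection{The Lie algebra}\label{Lie_section}

\begin{lemma}\label{index_lemma}
 Let $\Gamma$ be a finitely generated virtually nilpotent group with no non-trivial finite normal subgroup, and with $h(\Gamma') \leq h$. Its Fitting subgroup $N$ is torsion-free and has index $q = O_h(1)$.
\end{lemma}

\begin{proof}
 The torsion subgroup of $N$ is finite and normal in $\Gamma$, hence trivial. Let $\fn$ be the rational Mal'cev Lie algebra of $N$, and let $N_1 \supset N$ be the kernel of the action of $\Gamma$ on $V = \fn/[\fn,\fn]$. Then $N_1$ acts trivially on every layer of the lower central series of $\fn$, so $N$ lies in a term of the upper central series of $N_1$. By Baer's theorem a term of the lower central series of $N_1$ is finite, and hence trivial. Thus $N_1 = N$.

 The finite group $\Gamma/N$ therefore acts faithfully on $V$, and so on the span of the vectors $fv - v$, $f \in \Gamma/N$, which is an invariant complement to the fixed space. This span is generated by classes of elements of $\Gamma' \cap N$, and has dimension at most $h$. Now apply Minkowski's bound for the finite subgroups of $\mathrm{GL}_h(\bQ)$.
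\end{proof}

In this setting, given a subgroup $\Delta \leq \Gamma$, let $\fg_1$ and $\fd$ be the subalgebras of $\fn$ spanned by the logarithms of $\Delta \cap N$ and $\Delta' \cap N$. Put $\fg_{i+1} = [\fg_i, \fg_1]$ and $V_i = \fg_i/\fg_{i+1}$. Note that $\fg_2 \subset \fd \subset \fg_1$. The Bass--Guivarc'h formula \cite{B72} gives $D(\Delta) = \sum_{i \geq 1} \dim \fg_i$, while $b(\Delta) = \dim \fg_1 - \dim \fd$. Therefore
\begin{equation}\label{kappa_formula}
 \kappa(\Delta) = \dim \fd + \sum_{i \geq 2} \dim \fg_i = \dim(\fd/\fg_2) + \sum_{i \geq 2} i \dim V_i.
\end{equation}
In particular $\kappa$ is monotone under inclusion. It is unchanged on factoring out a finite normal subgroup.

\begin{lemma}\label{span_lemma}
 Let $y$ range over generators of $\Delta$, and $e$ over generators of $\Delta \cap N$. Then the vectors $\log(y^q)$ span $\fg_1/\fd$, and the vectors $\log [e,y]$ span $\fd/\fg_2$.
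\end{lemma}

\begin{proof}
 The first claim holds because the $y^q$ generate a subgroup of finite index in $\Delta/\Delta'$. The finite group $F = \Delta/(\Delta \cap N)$ acts on $V_1$. The classes of $\log[e,y]$ lie in $\fd/\fg_2$ and span $\sum_{f \in F}(f-1)V_1$, which is the kernel of $\sum_{f \in F} f$. The transfer $\Delta \to V_1$ vanishes on $\Delta'$ and is given on $\Delta \cap N$ by $\sum_{f \in F} f$, so $\fd/\fg_2$ is contained in this kernel.
\end{proof}

\subsection{Optimality}\label{optimal_section}
Let $\Gamma = \langle s_1, \dots, s_k \rangle$ have $\kappa(\Gamma) = d$, for instance $\Gamma = \bZ^d \rtimes \{\pm 1\}$. Draw $n$ independent uniform symbols from $1, s_1^{\pm 1}, \dots, s_k^{\pm 1}$. Their product is the identity with probability $\gg_\Gamma n^{-D(\Gamma)/2}$, see \cite{HS93}. This event implies that the image of the product in $\bZ^{b(\Gamma)}$ vanishes, which has probability $\ll_\Gamma n^{-b(\Gamma)/2}$ and depends only on the multiset of symbols. Except with exponentially small probability each symbol occurs at least $n/(4k+2)$ times. Hence, for large $n$, some multiset satisfies the hypothesis of Theorem \ref{main_theorem} with $\delta = (4k+2)^{-k}$ and has $\rho \gg_\Gamma n^{-d/2}$.

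\section{Random subsequences}
For $S \subset [n]$ let $\mu_S \in \ell^2(G)$ be the law of the product of $(g_i)_{i \in S}$ in uniformly random order. Let $\E_p$ denote expectation over a set $S$ which contains each index independently with probability $p$. Define
\begin{equation}
 Z(p) = \E_p \|\mu_S\|^2, \qquad \lambda(p) = -\frac{Z'(p)}{Z(p)},
\end{equation}
and
\begin{equation}
 \partial_i(S) = \|g_i \mu_{S-i} - \mu_{S+i}\| + \|\mu_{S-i}\, g_i - \mu_{S+i}\|, \qquad \omega_i = \frac{\E_p\, \partial_i(S)^2}{Z(p)}.
\end{equation}

\begin{lemma}\label{energy_lemma}
 One has $\rho \leq Z(\frac12)$. For $0 < p \leq \frac12$,
 \begin{equation}\label{energy}
  \sum_{i=1}^n \omega_i \leq 4\lambda(p).
 \end{equation}
 For each $B > 0$ there is $0 < p \leq \frac12$ such that
 \begin{equation}\label{scale}
  p\lambda(p) \leq B, \qquad \rho \leq (2p)^B Z(p).
 \end{equation}
\end{lemma}

\begin{proof}
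 Generate the order by giving the indices independent uniform times in $[0,1]$, and let $S$ be the set with times below $\frac12$. Given $S$, the product has law $\mu_S * \mu_{S^c}$, which is bounded pointwise by $\|\mu_S\| \|\mu_{S^c}\|$. Cauchy--Schwarz gives $\rho \leq Z(\frac12)$.

 Conditioning on the first factor, $\mu_S$ is the average of $g_i \mu_{S-i}$ over $i \in S$. Hence
 \begin{equation}
  \sum_{i \in S} \|g_i \mu_{S-i} - \mu_S\|^2 = \sum_{i \in S} \left(\|\mu_{S-i}\|^2 - \|\mu_S\|^2\right).
 \end{equation}
 Take expectations and divide by $p$ to obtain
 \begin{equation}\label{Russo}
  \sum_{i=1}^n \E_p \|g_i \mu_{S-i} - \mu_{S+i}\|^2 = \sum_{i=1}^n \E_p\left[\|\mu_{S-i}\|^2 - \|\mu_{S+i}\|^2\right] = -Z'(p).
 \end{equation}
 Conditioning on the last factor gives the same identity on the right, and (\ref{energy}) follows.

 Let $p$ be the largest number in $(0, \frac12]$ with $p\lambda(p) \leq B$, which exists since $\lambda$ is continuous on $[0, \frac12]$. Integrating $\lambda(p') \geq B/p'$ over $p < p' \leq \frac12$ gives (\ref{scale}).
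\end{proof}

\begin{lemma}\label{local_lemma}
 For all $S$ and all $i \neq j$,
 \begin{align}
  \|g_i \mu_S - \mu_S g_i\| &\leq \partial_i(S),\\
  \|[g_i,g_j]\mu_S - \mu_S\| &\leq 3\left(\partial_i(S+j) + \partial_i(S-j) + \partial_j(S+i) + \partial_j(S-i)\right).
 \end{align}
\end{lemma}

\begin{proof}
 If $i \notin S$, compare both $g_i\mu_S$ and $\mu_S g_i$ with $\mu_{S+i}$. If $i \in S$, write
 \begin{equation}
  g_i \mu_S - \mu_S g_i = g_i(\mu_S - \mu_{S-i}\,g_i) + (g_i \mu_{S-i} - \mu_S)g_i.
 \end{equation}
 For the second bound, let $\partial$ be the sum of the four terms and let $T = S - i - j$. Comparing with $\mu_{T+i+j}$,
 \begin{equation}
  \|[g_i,g_j]\mu_T - \mu_T\| = \|g_ig_j\mu_T - g_jg_i\mu_T\| \leq \partial.
 \end{equation}
 The same holds for each right translate of $\mu_T$, and $\mu_S$ is within $\partial$ of one of these.
\end{proof}

\subsection{Displacement}
Given any probability measure $\pi$ on the subsets of $[n]$, put $Z_\pi = \E_\pi \|\mu_S\|^2$ and define non-negative functions on $G$ by
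\begin{equation}
 \ell(x)^2 = \frac{\E_\pi \|x\mu_S - \mu_S\|^2}{Z_\pi}, \qquad \tau(x)^2 = \inf_{y \in G} \frac{\E_\pi \|x \mu_S - \mu_S y\|^2}{Z_\pi}.
\end{equation}

\begin{lemma}\label{displacement_lemma}
 The functions $\ell$ and $\tau$ are symmetric and subadditive, and
 \begin{equation}\label{conjugation}
  \ell(x^u) \leq \ell(x) + 2\tau(u), \qquad \ell([x,u]) \leq 2\ell(x) + 2\tau(u).
 \end{equation}
 At most $2/Z_\pi$ elements satisfy $\ell(x) \leq 1$. If a family of elements has $\tau \leq \eta$ and their commutators have $\ell \leq \eta$, then $\ell \ll r^3 \eta$ on $K_r$.
\end{lemma}

\begin{proof}
 Left and right translations are commuting isometries, which gives symmetry and subadditivity. Also
 \begin{equation}
  \|x^u \mu_S - \mu_S\| = \|xu\mu_S - u\mu_S\| \leq \|x\mu_S - \mu_S\| + 2\|u\mu_S - \mu_S y\|,
 \end{equation}
 which gives (\ref{conjugation}). The non-negative numbers $\E_\pi \langle x\mu_S, \mu_S\rangle = Z_\pi\left(1 - \frac12\ell(x)^2\right)$ sum to 1 over $x \in G$, which gives the count. The last claim follows from (\ref{sorting}) and (\ref{conjugation}).
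\end{proof}

When $\pi$ is the product measure of density $p \leq \frac12$, conditioning on $\varepsilon_j(S)$ increases the expectation of a non-negative function by a factor at most $1/p$. Thus Lemma \ref{local_lemma} implies, for all $i, j$,
\begin{equation}\label{all_pairs}
 \tau(g_i)^2 \leq \omega_i, \qquad \ell([g_i,g_j])^2 \ll \frac{\omega_i + \omega_j}{p}.
\end{equation}

\subsection{Resampling}
Fix $J \subset [n]$ and $t > 0$. Start from a random set $S$ of density $p \leq \frac12$, and resample the membership of each $j \in J$ at the times of an independent Poisson process of rate 1. Let $S'$ be the set at time $t$. To a resampling of $j$ attach $g_j$ if $j$ enters the set, $g_j^{-1}$ if it leaves, and the identity otherwise. If these elements are $u_1, \dots, u_\nu$ in order of time, put
\begin{equation}
 U = u_\nu \cdots u_1, \qquad \tilde{U} = u_1 \cdots u_\nu.
\end{equation}
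Then $S'$ has the same law as $S$, and the letter $g_j$ has exponent sum $\varepsilon_j(S') - \varepsilon_j(S)$ in $U$. Given $S$, the bits $\varepsilon_j(S')$, $j \in J$, are independent, and take each value with probability at least $(1-e^{-t})p$.

\begin{lemma}\label{resampling_lemma}
 Both $\E\|U\mu_S - \mu_{S'}\|^2$ and $\E\|\mu_S \tilde{U} - \mu_{S'}\|^2$ are at most $2tp\lambda(p)Z(p)$.
\end{lemma}

\begin{proof}
 Work in the Hilbert space of functions $f$ from subsets of $[n]$ to $\ell^2(G)$, with squared norm $\E_p\|f(S)\|^2$. Let $M_j$ be the isometry $(M_jf)(S) = g_j^{-\varepsilon_j(S)}f(S)$, let $A_j$ be the average over $\varepsilon_j$, and let $P_j = M_j^{-1}A_jM_j$. This is an orthogonal projection, so $\mathcal{L} = \sum_{j \in J}(1-P_j)$ is positive semidefinite. By construction
 \begin{equation}
  (e^{-t\mathcal{L}}f)(S) = \E\left[U^{-1}f(S') \mid S\right].
 \end{equation}
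 Take $f(S) = \mu_S$. By (\ref{Russo}),
 \begin{equation}
  \langle f, \mathcal{L}f\rangle = p(1-p)\sum_{j \in J} \E_p\|g_j\mu_{S-j} - \mu_{S+j}\|^2 \leq p\lambda(p)Z(p),
 \end{equation}
 while $\E\|U\mu_S - \mu_{S'}\|^2 = 2\langle f, (1-e^{-t\mathcal{L}})f\rangle \leq 2t\langle f, \mathcal{L}f\rangle$. The argument with right translations is the same.
\end{proof}

The following form of Hal\'asz's inequality is applied to the resampled bits.

\begin{lemma}\label{Halasz_lemma}
 Let $(v_j)$ be a finite family in $\bQ^r$ which contains $M$ disjoint bases. Let $\varepsilon_j$ be independent bits which take each value with probability at least $\alpha$. Then $\sum \varepsilon_j v_j$ takes each value with probability $O_r\left((\alpha M)^{-r/2}\right)$.
\end{lemma}

\begin{proof}
 Rescale so that $v_j \in \bZ^r$. By Fourier inversion the probability is at most
 \begin{equation}
  \int_{(\bR/\bZ)^r} \prod_j \exp\left(-\alpha \sin^2 (\pi \zeta \cdot v_j)\right) d\zeta.
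 \end{equation}
 Discard the vectors outside the bases and apply H\"older's inequality with one factor for each basis. For a basis, $\zeta \mapsto (\zeta \cdot v_j)_j$ preserves Haar measure on the torus. The integral is therefore at most $\left(\int_0^1 e^{-\alpha M \sin^2 \pi x}dx\right)^r$.
\end{proof}

\section{Proofs of Theorems \ref{inverse_theorem} and \ref{free_theorem}}
In this section $\ell$ and $\tau$ are formed with the product measure of density $p$.

\begin{proof}[Proof of Theorem \ref{inverse_theorem}]
 Assume $\epsilon < 1$ and choose $p$ as in (\ref{scale}) with $B = 8A/\epsilon$. Since $Z(p) \leq 1$, one has $2p \geq n^{-\epsilon/8}$, and also $Z(p) \geq n^{-A}$. Let $I$ be the set of $i$ with $\omega_i \leq pn^{-\epsilon/2}$. By (\ref{energy}), the number of other indices is at most
 \begin{equation}
  4Bp^{-2}n^{\epsilon/2} \leq 16Bn^{3\epsilon/4} \leq n^\epsilon.
 \end{equation}
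 By (\ref{all_pairs}), $\tau(g_i)$ and $\ell([g_i,g_j])$ are $O(n^{-\epsilon/4})$ for all $i, j \in I$. Form $K_r$ from the family $(g_i)_{i \in I}$ and let $R = n^{\epsilon/13}$. By Lemma \ref{displacement_lemma}, $\ell \leq 1$ on $K_R$ for large $n$, and so $|K_R| \leq 2n^A$. Lemma \ref{balanced_lemma} now gives ii.\ and the bound $|K_{2n}| \leq n^{O_{A,\epsilon}(1)}$. The products in i.\ lie in a single translate of $K_{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free_theorem}]
 Suppose that $\rho > e^{-cn}$. Then $\int_{1/4}^{1/2}\lambda(p)dp \leq cn$, so $\lambda(p) \leq 4cn$ for some $p \in [\frac14, \frac12]$. By (\ref{energy}), at most $\delta n/(2k)$ indices have $\omega_i > 32ck/\delta$, and some tuple in the hypothesis avoids them. Let $a, b$ be its two words. The balanced words $[a,b]$ and $[a^2,b]$ do not commute, so they also generate a free group of rank two. By (\ref{all_pairs}) and Lemma \ref{displacement_lemma}, both have $\ell \ll_{k,L,\delta} \sqrt{c}$. But $\ell$ is the displacement of a unit vector in a multiple of the regular representation of this free group, and by Kesten's theorem \cite{K59} one of the two generators has displacement at least an absolute constant. This is a contradiction when $c$ is small.
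\end{proof}

\section{Proof of Theorem \ref{main_theorem}}
Throughout this section constants depend on $k$, $d$ and $\delta$. It may be assumed that $n$ is large and that $\rho \geq n^{-d/2}$. Let $I$ be given by Theorem \ref{inverse_theorem} with $\epsilon = \frac12$, and let $\Gamma = \langle g_i : i \in I\rangle$, so that $h = h(\Gamma') = O(1)$. At least $\frac12 \delta n^k$ tuples in $I^k$ satisfy (\ref{hypothesis}).

Let $x \mapsto \bar{x}$ be the map to the quotient $\bar\Gamma$ of $\Gamma$ by its largest finite normal subgroup. Let $N$, $q = O(1)$ and $\fn$ be attached to $\bar\Gamma$ as in Lemma \ref{index_lemma}, and put $\xi_j = \log(\bar{g}_j^{\,q})$ for $j \in I$.

Given a tuple $Y$ of indices in $I$, let $\Delta(Y) = \langle \bar g_y : y \in Y\rangle$, let $F(Y)$ be its image in $\bar\Gamma/N$, and let $\fg_i(Y)$ and $\fd(Y)$ be its Lie algebras from Section \ref{Lie_section}. Define
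\begin{equation}
 \psi(Y) = |F(Y)| + \dim \fd(Y) + \dim[\fd(Y), \fg_1(Y)] + \sum_{i \geq 2} \dim \fg_i(Y).
\end{equation}
Then $1 \leq \psi \leq \psi_0$ for an integer $\psi_0 = O(1)$. Each object in this sum increases with $Y$, so that if adjoining indices leaves $\psi$ unchanged, it leaves all of them unchanged. Set
\begin{equation}
 J(Y) = \{j \in I : \psi(Y,j) = \psi(Y)\}, \qquad Q(Y) = \fg_2(Y)/[\fd(Y), \fg_1(Y)].
\end{equation}
For $j \in J(Y)$ one has $[\xi_j, \fg_1(Y)] \subset \fg_2(Y)$. The following lemma selects a subgroup with boundedly many generators, whose second layer is spanned using many other terms of the sequence.

\begin{lemma}\label{selection_lemma}
 There are $t = O(1)$ and $\theta \gg 1$ such that at least $\theta n^t$ tuples $Y \in I^t$ have the following properties. First, $\kappa(\Delta(Y)) \geq d$. Second, for each proper subspace $E$ of $Q(Y)$ there are at least $\theta n$ indices $j \in J(Y)$ such that the image of $[\xi_j, \fg_1(Y)]$ is not contained in $E$.
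\end{lemma}

\begin{proof}
 Take any list of $(h+1)^{\psi_0}$ tuples from $I^k$ satisfying (\ref{hypothesis}). For $0 \leq a \leq \psi_0$ let $f(a)$ be the least value of $\psi$ on a concatenation of $(h+1)^a$ members of the list. This is non-decreasing with values in $[1, \psi_0]$, so $f(a) = f(a+1)$ for some $a$. A concatenation $X$ which attains $f(a+1)$ then splits into parts $X_0, \dots, X_h$, each with $\psi(X_l) = \psi(X)$.

 Let $r = \dim Q(X) \leq h$. By Lemma \ref{span_lemma}, for each $l$ the space $Q(X) = Q(X_l)$ is spanned by the brackets $[\xi_j, \xi_y]$, with $j$ and $y$ in different positions of $X_l$. Hence one may choose $j_l, y_l$ from $X_l$, $1 \leq l \leq r$, so that the $[\xi_{j_l}, \xi_{y_l}]$ form a basis. Let $Y$ be $X$ with the positions of $j_1, \dots, j_r$ deleted. Since $Y$ contains $X_0$, one has $\psi(Y) = \psi(X)$, and so
 \begin{equation}\label{configuration}
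  \kappa(\Delta(Y)) \geq d, \qquad j_1, \dots, j_r \in J(Y), \qquad \sum_{l=1}^r [\xi_{j_l}, \fg_1(Y)] \text{ maps onto } Q(Y).
 \end{equation}

 The lists considered make up a proportion $\gg 1$ of all lists of indices of that length, and there are $O(1)$ choices for the positions of $Y$ and the $j_l$. Thus for some $t = O(1)$ and $r \leq h$, a proportion $\theta_0 \gg 1$ of all $(Y, j_1, \dots, j_r) \in [n]^{t+r}$ satisfy (\ref{configuration}). At least $\frac12\theta_0 n^t$ of the $Y$ have at least $\frac12 \theta_0 n^r$ such extensions. Given a proper subspace $E$, each extension contains an index of the required kind, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Choose $p$ as in (\ref{scale}) with $B = d$, and write $m = pn$, $Z = Z(p)$. Then $m \geq \frac12\sqrt{n}$ and $Z \geq n^{-d/2}$. Since $\rho \leq (2p)^d Z$, it suffices to prove
\begin{equation}\label{goal}
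 Z \ll m^{-\frac{d}{2}}.
\end{equation}

\emph{Choice of generators.} For $Y \in [n]^t$ let
\begin{equation}
 \Phi(S) = \sum_{y \in Y} \|g_y\mu_S - \mu_S g_y\|^2 + \sum_{y, y' \in Y} \|[g_y, g_{y'}]\mu_S - \mu_S\|^2.
\end{equation}
By (\ref{energy}) the mean of the $\omega_i$ is $O(1/m)$. One has $\E_p\,\partial_i(S-j)^2 \leq 2\omega_i Z$ and, since $\partial_i \leq 4$,
\begin{equation}
 \frac1n \sum_{j \neq i} \E_p\, \partial_i(S+j)^2 = \frac1m \E_p\left[|S-i|\,\partial_i(S)^2\right] \leq 2\omega_i Z + 16n\,\Prob(|S| > 2m).
\end{equation}
The last term is at most $Z/m$ by Chernoff's inequality. By Lemma \ref{local_lemma}, the average over $Y$ of $\E_p \Phi(S)$ is thus $O(Z/m)$. By Markov's inequality, fix $Y$ satisfying the conclusion of Lemma \ref{selection_lemma} and
\begin{equation}\label{Phi_bound}
 \E_p \Phi(S) \ll Z/m.
\end{equation}
Drop $Y$ from the notation $\Delta, \fg_i, \fd, J, Q$. By Schreier's lemma there is a set $\mathcal{E}$ of $O(1)$ words of length $O(1)$ in the $g_y^{\pm 1}$, $y \in Y$, whose images generate $\Delta \cap N$.

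\emph{Choice of the measure.} Let $0 < \eta < 1$ be a small constant, fixed at the end, on which implied constants do not depend until then. Put $R = \lfloor \eta\sqrt{m}\rfloor$. Resample the indices of $J$ for time $\eta^2$, and let
\begin{equation}
 \Xi = m\Phi(S) + m\Phi(S') + \eta^{-2}\|U\mu_S - \mu_{S'}\|^2 + \eta^{-2}\|\mu_S\tilde U - \mu_{S'}\|^2.
\end{equation}
By (\ref{Phi_bound}) and Lemma \ref{resampling_lemma}, $\E\, \Xi \leq C_0 Z$ with $C_0 = O(1)$. Hence $\|\mu_S\|^2 - \Xi/(2C_0)$ has mean at least $Z/2$, and there is a set $S_0$ such that $\mu = \mu_{S_0}$ satisfies
\begin{equation}\label{S_0}
 \|\mu\|^2 \geq Z/2, \qquad \E\left[\Xi \mid S = S_0\right] \leq 2C_0\|\mu\|^2.
\end{equation}
From now on condition on $S = S_0$, and form $\ell$ and $\tau$ with the point mass at $S_0$. Since $\Phi(S_0) \ll \|\mu\|^2/m$, for $y, y' \in Y$,
\begin{equation}\label{Y_bounds}
 \tau(g_y) \ll m^{-1/2}, \qquad \ell([g_y,g_{y'}]) \ll m^{-1/2}.
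\end{equation}

Call an outcome of the resampling \emph{good} if $\Xi \leq 4C_0\|\mu\|^2$, which has probability at least $\frac12$. A good outcome has $\tau(U) \ll \eta$. Also, if $u$ is any word of length $O(R)$ in the $g_y^{\pm 1}$, then consecutive members of the list
\begin{equation}
 uU\mu, \quad u\mu_{S'}, \quad \mu_{S'}u, \quad U\mu u, \quad Uu\mu
\end{equation}
differ by $O(\eta\|\mu\|)$ in norm. Therefore
\begin{equation}\label{long_commutator}
 \ell([U,u]) \ll \eta.
\end{equation}

Let $\mathcal{F} \subset \Gamma$ consist of the elements
\begin{equation}\label{three_kinds}
 U^q \;\;\text{(good outcomes)}, \qquad [e,g_y]^b \;\; (e \in \mathcal{E},\ y \in Y,\ |b| \leq R), \qquad e \in \mathcal{E}.
\end{equation}
Then for all $z \in \mathcal{F}$, $e \in \mathcal{E}$ and integers $|a| \leq R$,
\begin{equation}\label{flexible}
 \ell([z, e^a]) \ll \eta.
\end{equation}
For the first kind this follows from (\ref{long_commutator}) and $\tau(U) \ll \eta$, applying (\ref{identities}) and (\ref{conjugation}) $q$ times. For the second kind, $\ell(z) \ll \eta$ and $\tau(e^a) \ll \eta$ by (\ref{Y_bounds}) and Lemma \ref{displacement_lemma}, and (\ref{conjugation}) applies. For the third kind, (\ref{identities}) shows that $\ell([z,e^a])$ grows by $O(m^{-1/2})$ when $|a|$ is increased by one.

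\emph{The commutator maps.} Let $\fa = \{v \in \fn : [v, \fg_1] \subset \fg_2\}$. By the Jacobi identity $[\fa, \fg_i] \subset \fg_{i+1}$ and $[[\fa,\fa],\fg_1] \subset \fg_3$. In particular $\fa$ is a subalgebra. It contains $\fg_1(Y,j)$ for each $j \in J$.

Let $H \leq \bar\Gamma$ be generated by $\Delta$ and the $\bar g_j$, $j \in J$. As $F(Y,j) = F(Y)$, a transversal for $H \cap N$ in $H$ may be taken in $\Delta$. By Schreier's lemma, $H \cap N$ is generated by the groups $\Delta(Y,j) \cap N$, and so $\log(H \cap N) \subset \fa$.

Fix $i \geq 2$ with $V_i \neq 0$. For $\ue = (e_2, \dots, e_i) \in \mathcal{E}^{i-1}$ define a linear map $\beta_{\ue} : \fa \to V_i$ by
\begin{equation}
 \beta_{\ue}(v) = [v, \log \bar e_2, \dots, \log \bar e_i] \bmod \fg_{i+1}.
\end{equation}
It vanishes on $[\fa,\fa]$, so its composition with the logarithm is a homomorphism on $H \cap N$, also written $\beta_{\ue}$. Let $W_i = \sum_{\ue} \beta_{\ue}(\fd)$. If $z \in \Delta(Y,j) \cap N$ and $x \in \Delta$, then $\log[z,x] \in \fd(Y,j) = \fd$. Hence the homomorphism $H \cap N \to V_i/W_i$ is invariant under conjugation by $\Delta$, and so by $H$. By the transfer it extends to a homomorphism on $H$. It follows that
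\begin{equation}\label{linear}
 \beta_{\ue}(\bar U^q) \equiv \sum_{j \in J}\left(\varepsilon_j(S') - \varepsilon_j(S_0)\right)\beta_{\ue}(\xi_j) \bmod W_i.
\end{equation}

Let $r = \dim V_i/W_i$. If $r > 0$, the family of vectors $\beta_{\ue}(\xi_j)$, indexed by $\ue$ and $j \in J$, contains $\gg n$ disjoint bases of $V_i/W_i$. To see this, let $E$ be a proper subspace of $V_i$ containing $W_i$. The $v \in \fg_2$ such that $[v, \fg_1, \dots, \fg_1]$, with $i-2$ copies of $\fg_1$, maps into $E$ form a proper subspace of $\fg_2$ which contains $[\fd, \fg_1]$. By Lemma \ref{selection_lemma}, at least $\theta n$ indices $j \in J$ thus have $\beta_{\ue}(\xi_j) \notin E$ for some $\ue$. The bases may now be chosen greedily.

\emph{Counting in each layer.} For $i \geq 1$ and $\gamma > 0$, let $\Lambda_i(\gamma) \subset V_i$ be the set of classes of $\log \bar x$, over those $x \in \Gamma$ with $\ell(x) \leq \gamma$, $\bar x \in N$ and $\log \bar x \in \fg_i$. These sets are symmetric, and $\Lambda_i(\gamma) + \Lambda_i(\gamma') \subset \Lambda_i(\gamma + \gamma')$. It is claimed that for a constant $C_1 = O(1)$, and $\eta$ sufficiently small,
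\begin{equation}\label{layer_count}
 |\Lambda_1(C_1\eta)| \geq R^{\dim(\fd/\fg_2)}, \qquad |\Lambda_i(C_1\eta)| \gg R^{i \dim V_i} \quad (i \geq 2).
\end{equation}
The first bound follows from Lemma \ref{span_lemma}, using the elements of the second kind in (\ref{three_kinds}).

Let $i \geq 2$, $z \in \mathcal{F}$ and $|a_2|, \dots, |a_i| \leq R$. By (\ref{flexible}) and (\ref{conjugation}) the element $[z, e_2^{a_2}, \dots, e_i^{a_i}]$ has $\ell \ll \eta$. By the Baker--Campbell--Hausdorff formula its class in $V_i$ is $a_2 \cdots a_i\, \beta_{\ue}(\bar z)$. Expanding in base $R$, each integer $0 \leq a < R^{i-1}$ is a sum of $i-1$ products $a_2 \cdots a_i$. Thus, if $\mathcal{X}$ is the set of sums of at most $C_2$ vectors $\beta_{\ue}(\bar z)$, $z \in \mathcal{F}$, where $C_2 = O(1)$ is sufficiently large, then
\begin{equation}\label{stretch}
 ax \in \Lambda_i(O(\eta)) \qquad \text{for all } x \in \mathcal{X},\ 0 \leq a < R^{i-1}.
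\end{equation}
In particular $\mathcal{X}$ is finite for small $\eta$, by Lemma \ref{displacement_lemma}. The elements of the third kind show that it spans $V_i$.

Take an independent copy $U_{\ue}$ of the resampling from $S_0$ for each $\ue$. All are good with probability $\gg 1$. By (\ref{linear}) and Lemma \ref{Halasz_lemma}, with $\alpha \gg \eta^2 p$ and $M \gg n$, the sum $\sum_{\ue}\beta_{\ue}(\bar U_{\ue}^q)$ takes each value modulo $W_i$ with probability $O(R^{-r})$. Hence good outcomes give $\gg R^r$ values modulo $W_i$. By Lemma \ref{span_lemma}, the elements of the second kind give at least $R^{\dim W_i}$ sums lying in $W_i$. Together,
\begin{equation}
 |\mathcal{X}| \gg R^{\dim V_i}.
\end{equation}
Choose a basis $(x_l)$ of $V_i$ from $\mathcal{X}$ with determinant of largest absolute value. By Cramer's rule each $x \in \mathcal{X}$ has coordinates in $[-1,1]$ in this basis. The vectors
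\begin{equation}
 x + 3\sum_l a_l x_l, \qquad x \in \mathcal{X},\quad 0 \leq a_l < R^{i-1},
\end{equation}
are therefore distinct, and they lie in $\Lambda_i(O(\eta))$ by (\ref{stretch}). This proves (\ref{layer_count}).

\emph{Conclusion.} There are $s \leq h+1$ non-zero layers $V_i$. Fix $\eta$ small enough for (\ref{layer_count}) and with $sC_1\eta \leq 1$. For each class in $\Lambda_i(C_1\eta)$ choose one representative $x_i \in \Gamma$ as in its definition. The products $x_1x_2\cdots x_s$ are distinct, since the factors may be read off one at a time from the layers, and each has $\ell \leq 1$. By Lemma \ref{displacement_lemma}, (\ref{S_0}), (\ref{layer_count}) and (\ref{kappa_formula}),
\begin{equation}
 \frac{4}{Z} \geq \frac{2}{\|\mu\|^2} \geq \prod_{i=1}^s |\Lambda_i(C_1\eta)| \gg R^{\kappa(\Delta)} \gg m^{\frac{d}{2}}.
\end{equation}
This is (\ref{goal}), and the theorem is proven.
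\end{proof}

\end{document}
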